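\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Ge}{G_\emptyset}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\df}{Def}
\DeclareMathOperator{\inv}{inv}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Elusive relations of $p$-class tower groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ge$ be the $p$-class tower group of a number field $K$. Hajir, Maire and Ramakrishna computed the deficiency of $\Ge$ from the number of Minkowski units in the tower when $K$ has no primitive $p$th root of unity. Otherwise they confined it to an interval, whose length $\beta$ counts the units that become $p$th powers in the tower. We give an exact formula in the remaining case. Its new term $\gamma$ is the dimension of the kernel of a duality pairing. We then construct number fields for which both $\Ge$ and this pairing are known. For every $p$ and all large $\beta$, every point of the interval is attained. For regular $p$ we determine all possible triples $(d(\Ge),\beta,\gamma)$.
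\end{abstract}

\maketitle

Fix a prime $p$. Given a number field $K$, write $K_\emptyset$ for its maximal pro-$p$ extension unramified at all places, and $\Ge=\Ge(K)=\Gal(K_\emptyset/K)$ for its $p$-class tower group. Let $d(\Ge)$ and $r(\Ge)$ be the generator rank and the relation rank. By work of Shafarevich and Koch \cite[Chapter 11]{Koch}, the deficiency $\df(\Ge)=r(\Ge)-d(\Ge)$ lies between $0$ and the $p$-rank $d(\OO_K^\times)$ of the unit group.

Hajir, Maire and Ramakrishna \cite{HMR} located the deficiency more precisely by means of the Galois modules $\E_F=\OO_F^\times\otimes\Fp$, where $F/K$ is finite Galois inside $K_\emptyset$. The largest rank of a free $\Fp[\Gal(F/K)]$-submodule of $\E_F$ is the same for all large $F$. This value $\lambda$ is the number of \emph{Minkowski units} of the tower. Let $B\subset\E_K$ consist of the classes that become $p$th powers in $K_\emptyset$, and put $\beta=\dim B$. Their main theorem reads
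\begin{equation}\label{eq:HMR}
d(\OO_K^\times)-\lambda-\beta\ \le\ \df(\Ge)\ \le\ d(\OO_K^\times)-\lambda .
\end{equation}
If $K$ has no primitive $p$th root of unity $\zeta_p$, then $\beta=0$ and \eqref{eq:HMR} is an equality. In general they construct the relations counted by the lower bound, and they leave open whether there are up to $\beta$ further relations, which they call \emph{elusive}.

\medskip

In this paper we count the elusive relations and show that any number of them can occur. Suppose $\zeta_p\in K$. Kummer theory and class field theory provide a pairing (see \S\ref{ss:unram})
\begin{equation}\label{eq:pairing}
\langle\ ,\ \rangle_K:\ H^1(\Ge,\Fp)\times H^2(\Ge,\Fp)\longrightarrow\Fp .
\end{equation}
Let $\gamma$ be the dimension of its left kernel.

\begin{Theorem}\label{thA}
Let $K$ contain $\zeta_p$. The left kernel of \eqref{eq:pairing} consists of the elements of $B$ that are norms from $\E_F$ for every finite $F/K$ in the tower. In particular $0\le\gamma\le\beta$. One has
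$$\df(\Ge)=d(\OO_K^\times)-\lambda-\gamma .$$
\end{Theorem}

Thus there are exactly $\beta-\gamma$ elusive relations. Call $(d(\Ge),\beta,\gamma)$ the \emph{type} of $K$.

\begin{Example}
For $p=2$, the fields $\Q(\sqrt{-5})$ and $\Q(\sqrt{-21})$ have tower groups $\Z/2$ and $(\Z/2)^2$, of deficiencies $0$ and $1$ (see \cite[\S5.2]{HMR}). Both have $\beta=1$ and $\lambda=0$, and their types are $(1,1,1)$ and $(2,1,0)$. So the signature, $\lambda$ and $\beta$ do not determine the deficiency.
\end{Example}

Theorem \ref{thA} is a short duality argument. Most of our work goes into finding the values that $\gamma$ takes.

\begin{Theorem}\label{thB}
Suppose that $\Q(\zeta_p)$ has a finite $p$-class field tower, for instance that $p$ is regular.
\begin{enumerate}
\item[$(i)$] A triple of integers $(d,\beta,\gamma)$ is the type of a number field containing $\zeta_p$ if and only if
$$0\le\gamma\le\beta\le d\qquad\text{and}\qquad(d,\beta,\gamma)\ne(1,1,0).$$
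\item[$(ii)$] Let $0\le\beta\le d$ with $(d,\beta)\neq(1,1)$. There is a finite $p$-group $G$, and there are totally imaginary fields $K_0,\dots,K_\beta$ containing $\zeta_p$, of one arbitrarily large degree, such that $K_\gamma$ has tower group $G$ and type $(d,\beta,\gamma)$.
\item[$(iii)$] If $p$ is regular and $d$ is large in terms of $p$, then $(ii)$ also holds with an infinite pro-$p$ group $G$.
\end{enumerate}
\end{Theorem}

Here $2$ counts as regular. The hypothesis on $p$ is necessary for $(i)$, since a field of type $(0,0,0)$ contains the tower of $\Q(\zeta_p)$. Part $(ii)$ says that, with the group, the signature and $\beta$ all fixed, $\lambda$ takes each of the $\beta+1$ values allowed by \eqref{eq:HMR}. In $(iii)$ the deficiency stays fixed while the degree grows, so the inequality $\df(\Ge)\ge d(\OO_K^\times)-\beta$, asked about in \cite[\S3.5]{HMR} for infinite towers, can fail.

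For large $\beta$ no hypothesis on $p$ is needed.

\begin{Theorem}\label{thC}
For every prime $p$ there is a constant $c$ with the following property. Whenever $0\le\gamma\le\beta$ and $\beta\ge c$, some number field containing $\zeta_p$, with infinite $p$-class field tower, has the invariants $\beta$ and $\gamma$.
\end{Theorem}

\begin{Remark}
The pairing \eqref{eq:pairing} comes from the Shafarevich--Koch description of $H^2(\Ge)$. It is a Galois-cohomological form of the Artin--Verdier cup product studied in \cite{AC} and \cite{SW}, but we use no \'etale cohomology. The link between relations and universal norms, which we reprove, is due to Wingberg; see \cite[\S1.2]{HMR}.

Our construction builds on Ozaki's realization of finite $p$-groups as tower groups \cite{Oz}, in the form given by Hajir, Maire and Ramakrishna \cite{HMR2}. The choice of Frobenius in Proposition \ref{prop:key} is adapted from their stability theorem. The basis that treats a whole layer at once in Proposition \ref{prop:frattini} appears in work of Kim \cite{Kim}. These papers prescribe a finite group. We must also follow the pairing through the construction (Proposition \ref{prop:transfer}), and we allow infinite groups.

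Some questions remain open. We do not prescribe the size of $\lambda$, we do not find all the types that occur with a given group, and we do not treat small $\beta$ for a prime $p$ such that $\Q(\zeta_p)$ has an infinite tower.
\end{Remark}

\noindent{\bf Notations.}

$\bullet$ Number fields contain $\zeta_p$, with the possible exception of those denoted $k^+$. We identify $\mu_p$, $\Fp$ and $\frac1p\Z/\Z$. Cohomology has coefficients in $\Fp$, the coboundary is $\partial$, and $^\vee$ is the $\Fp$-dual.

$\bullet$ $G_K$ is the absolute Galois group and $H^i(K)=H^i(G_K)$. We view $x\in H^1(K)$ both as a character, cutting out a field $K_x$, and as an element of $K^\times/K^{\times p}$.

$\bullet$ For a place $v$, $I_v\subset G_v\subset G_K$ are inertia and decomposition groups, with $I_v=G_v$ if $v$ is infinite. We put $(x,\chi)_v=\inv_v(x\cup\chi)$.

$\bullet$ A \emph{tame} prime $v$ is a finite prime not dividing $p$. We fix a Frobenius element $\sigma_v$, the unramified character $\varphi_v$ with $\varphi_v(\sigma_v)=1$, and $\tau_v\in I_v$ such that
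$$(x,\chi)_v=x(\sigma_v)\chi(\tau_v)\quad\text{whenever $x$ is unramified at $v$.}$$
If $R\subset H^1(K)$ is a subspace unramified at $v$, the \emph{Frobenius of $v$ on $R$} is the form $x\mapsto x(\sigma_v)$.

$\bullet$ $S$ is a finite set of tame primes. $V_K^S\subset H^1(K)$ consists of the classes whose valuations outside $S$ are divisible by $p$, and $V_K=V_K^\emptyset$. Then $\dim V_K=d(\OO_K^\times)+d(\Ge)$. The space $V_K$ contains $\E_K$ and $H^1(\Ge)$, and $B=\E_K\cap H^1(\Ge)$.

$\bullet$ $K(S)$ is the maximal pro-$p$ extension of $K$ that is unramified outside $S$ and has ramification indices at most $p$. It has no nontrivial unramified $p$-extension. We put $\Gamma_S=\Gal(K(S)/K)$. The Shafarevich--Koch bound \cite[Chapter 11]{Koch}, with the $|S|$ relations $\tau_v^p$ added, gives
\begin{equation}\label{eq:shaf}
r(\Gamma_S)\le d(\Gamma_S)+d(\OO_K^\times)+|S|.
\end{equation}
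This definition and this bound do not require $\zeta_p\in K$. In $\Gamma_S$ the elements $\sigma_v$ and $\tau_v$ commute, because $v$ has norm $1$ modulo $p$.

$\bullet$ For a pro-$p$ group $G$, put $P_1(G)=G$ and $P_{j+1}(G)=P_j(G)^p[P_j(G),G]$. For $y\in H^2(G)$, let $\hat G_y$ be the corresponding central extension of $G$ by $\Fp$. If $q>1$ is a power of $p$ and $g^q=1$, we put
$$y(g;q)=\hat g^{\,q}\in\Fp,$$
where $\hat g\in\hat G_y$ is any lift of $g$. This is linear in $y$.

$\bullet$ For a character $\theta:G\to\Q/\Z$, let $y_\theta$ be the class of $\{(g,t)\in G\times\Q/\Z: pt=\theta(g)\}$. Then $y_\theta(g;q)=(q/p)\,\theta(g)$.

\section{Preliminaries}

In this section we define the pairing, describe its kernel by norms, and express it with cochains. We allow ramification at $S$ because this is needed in \S\ref{s:base}.

\subsection{Characters with prescribed ramification}
The following is a standard form of the theorem of Gras and Munnier \cite{GM}.

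\begin{lemm}\label{lem:cft}
For each place $v$ let $\chi_v\in H^1(K_v)$, with almost all $\chi_v$ unramified. The following are equivalent:
\begin{enumerate}
\item[$(i)$] some $\chi\in H^1(K)$ agrees with $\chi_v$ on $G_v$ for $v\in S$, and on $I_v$ for $v\notin S$;
\item[$(ii)$] $\sum_v(x,\chi_v)_v=0$ for all $x\in V_K^S$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $J$ be the id\`ele group, and $J_0$ the open subgroup of id\`eles that are units at the finite primes outside $S$. The $\chi_v$ define a character of $J_0$. Condition $(i)$ says that it extends to $J/K^\times J^p$, that is, that it kills $J_0\cap K^\times J^p$. Modulo $J^p$, this intersection is the image of $V_K^S$.
\end{proof}

\subsection{Norms in $K(S)/K$}
Put $L=K(S)$, and let $F/K$ be finite Galois in $L$. Let $X_F$ be the space of characters $\eta\in H^1(L)$ that are unramified above $S$ and fixed by $\Gal(L/F)$.

Let $\eta\in X_F$, and let $w$ be a place of $F$ not above $S$. Then $I_w\subset G_L$. Since $H^2(G_w/I_w)=0$, the restriction $\eta|_{I_w}$ extends to some $\eta_w\in H^1(F_w)$, unique up to an unramified character. For $w$ above $S$ put $\eta_w=0$. Almost all $\eta_w$ are unramified, because $\eta$ comes from a finite extension of $F$. So we may define
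$$[x,\eta]_F=\sum_w(x,\eta_w)_w\qquad(x\in V_F,\ \eta\in X_F).$$
Let $U_F\subset V_F$ be the left kernel. By reciprocity, $[\,\cdot\,,\eta]_F=0$ if $\eta$ is the restriction of a character of $G_F$ unramified above $S$. By the local projection formula,
\begin{equation}\label{eq:proj}
[x,\eta]_F=[N_{F/K}x,\eta]_K\qquad(x\in V_F,\ \eta\in X_K).
\end{equation}

\begin{prop}\label{prop:norm}
One has $\dim U_K\ge\dim V_K-r(\Gamma_S)-|S|$, and $N_{F/K}U_F=U_K$.
\end{prop}

\begin{proof}
The sequence $H^1(K)\to H^1(L)^{\Gamma_S}\to H^2(\Gamma_S)$ is exact. So the characters of $G_K$ unramified at $S$ give a subspace of $X_K$ of codimension at most $r(\Gamma_S)+|S|$. This proves the inequality.

By \eqref{eq:proj}, $N_{F/K}U_F\subset U_K$. For the reverse inclusion, let $f\in V_K^\vee$ kill $N_{F/K}U_F$. We show that $f$ kills $U_K$. By Chebotarev's theorem we can write $f=\sum_v(\,\cdot\,,\chi_v)_v$, where the family $(\chi_v)$ has finite support disjoint from $S$. As $f\circ N_{F/K}$ kills $U_F$, it equals $[\,\cdot\,,\eta]_F$ for some $\eta\in X_F$.

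Apply Lemma \ref{lem:cft} over $F$, with the empty set of primes, to the family $\chi_v|_{G_w}-\eta_w$. After adding the resulting character to $\eta$, we may assume that $\eta$ agrees with $\chi_v$ on every inertia group above every $v\notin S$. For $g\in\Gamma_S$, the character $g\eta-\eta$ of $G_L$ is then unramified everywhere, hence zero. Thus $\eta\in X_K$ and $f=[\,\cdot\,,\eta]_K$.
\end{proof}

\subsection{The unramified case}\label{ss:unram}
Take $S=\emptyset$ and $G=\Ge$. A class $y\in H^2(G)$ vanishes in each $H^2(K_v)$, hence in $H^2(K)$. So $G_K\to G$ has a lift $\rho:G_K\to\hat G_y$, unique up to $H^1(K)$. We put
$$\langle x,y\rangle_K=[x,\rho|_{G_L}]_K\qquad(x\in V_K).$$
This is bilinear. By the inflation-restriction sequence every element of $X_K$ has the form $\rho|_{G_L}$, so the left kernel is $U_K$. The pairing \eqref{eq:pairing} is the restriction to $H^1(G)\subset V_K$. Hence
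$$\gamma=\dim\big(U_K\cap H^1(G)\big).$$

\begin{lemm}\label{lem:pair}
\begin{enumerate}
\item[$(i)$] If $\langle\,\cdot\,,y\rangle_K=\sum_v(\,\cdot\,,\chi_v)_v$ on $V_K$ for a finitely supported family $(\chi_v)$, then some lift $G_K\to\hat G_y$ agrees with $\chi_v$ on $I_v$ for all $v$.
\item[$(ii)$] $\dim U_K=d(\OO_K^\times)-\df(G)$.
\item[$(iii)$] An element $x\in V_K$ lies in $\E_K$ if and only if $\langle x,y_\theta\rangle_K=0$ for all $\theta:G\to\Q/\Z$. In particular $U_K\subset\E_K$.
\end{enumerate}
\end{lemm}

\begin{proof}
$(i)$ Twist any lift by a character given by Lemma \ref{lem:cft}.

$(ii)$ If $y$ is orthogonal to $V_K$, then by $(i)$ there is an unramified lift. It factors through $G$, so $y=0$. Hence $\dim U_K=\dim V_K-r(G)$.

$(iii)$ A lift for $y_\theta$ is a character $\hat\theta:G_K\to\Q/\Z$ with $p\hat\theta=\theta$. View it as an id\`ele class character. Let $\alpha$ represent $x$, with $(\alpha)=\mathfrak a^p$. Write $\alpha=uj^p$, where the id\`ele $u$ is a unit at all finite primes and $j$ has ideal $\mathfrak a$. Then $0=\hat\theta(u)+\theta(\mathfrak a)$, while $\hat\theta(u)=\pm\langle x,y_\theta\rangle_K$. Finally, $\mathfrak a$ is principal exactly when $x\in\E_K$.
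\end{proof}

\subsection{A formula with cochains}
The next lemma is modelled on the decomposition formula of arithmetic Chern--Simons theory \cite{CS}.

Let $y$ be a normalized $2$-cocycle on $\Gamma_S$ and let $x\in V_K^S$. Suppose that $c$ is a cochain on $G_K$ with $\partial c=x\cup y$. For $v\notin S$ choose a cochain $b_v$ on $G_v/I_v$ with $\partial b_v=y$, and put
$$j_v=\inv_v(c+x\cup b_v).$$

\begin{lemm}\label{lem:cochain}
The element $j_v$ depends neither on $b_v$ nor on the choice of $G_v$ in its conjugacy class. If $S=\emptyset$, then $\langle x,y\rangle_K=\sum_vj_v$.
\end{lemm}

\begin{proof}
Two choices of $b_v$ differ by an unramified character, which is orthogonal to $x$.

Let $g\in G_K$. Write $t'=g^{-1}tg$, and $f'(t_1,\dots,t_n)=f(t_1',\dots,t_n')$ for a cochain $f$. Then $f'-f=\partial hf+h\partial f$, where
$$hf(t_1,\dots,t_{n-1})=\sum_{i=0}^{n-1}(-1)^if(t_1,\dots,t_i,g,t'_{i+1},\dots,t'_{n-1}).$$
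On $G_v$ the cochain $b^*=b_v+hy$ is unramified and $\partial b^*=y'$. So the value of $j_v$ computed with $g^{-1}G_vg$ is the invariant of $c'+x\cup b^*$. Since $h(x\cup y)=x(g)y'-x\cup hy$, this cocycle differs from $c+x\cup b_v$ by $\partial(hc+x(g)b^*)$.

Let $S=\emptyset$. By reciprocity $\sum_v j_v$ does not depend on $c$. Write $y=\partial b$ on $G_K$ and take $c=-x\cup b$. Then $j_v=(x,b_v-b)_v$. On $I_v$, the character $b_v-b$ agrees with the lift $t\mapsto(-b(t),t)$ to $\hat G_y$. This gives the formula.
\end{proof}

\section{Counting the elusive relations}

\subsection{Proof of Theorem A}
Let $F/K$ be a large finite Galois extension in $K_\emptyset$, with group $Q$. Modulo restrictions from $H^1(K)$ the space $X_K$ is finite. So every element of $X_K$ extends to $G_F$, and \eqref{eq:proj} gives $N_{F/K}V_F\subset U_K$. On the other hand $U_K=N_{F/K}U_F\subset N_{F/K}\E_F$, by Proposition \ref{prop:norm} and Lemma \ref{lem:pair}$(iii)$ for $F$. Therefore
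$$U_K=N_{F/K}\E_F,\qquad U_K\cap H^1(\Ge)=U_K\cap B .$$
This is the first assertion.

The largest rank of a free submodule of a finite $\Fp[Q]$-module is the dimension of the image of $\sum_{g\in Q}g$; see \cite[\S2.1]{HMR}. Hence $\lambda$ is the dimension of the image of $U_K$ in $\E_F\subset H^1(F)$. As $F$ is large, the kernel of $H^1(K)\to H^1(F)$ is $H^1(\Ge)$. Thus $\lambda=\dim U_K-\gamma$, and Lemma \ref{lem:pair}$(ii)$ gives the formula. \qed

\subsection{Consequences}

\begin{coro}\label{cor:first}
\begin{enumerate}
\item[$(i)$] One has $\beta-\gamma\le\df(\Ge)$. In particular no field has type $(1,1,0)$.
\item[$(ii)$] If $\gamma<d(\Ge)$, then the cup product $H^1(\Ge)\times H^2(\Ge)\to H^3(\Ge)$ is nonzero.
\end{enumerate}
\end{coro}

\begin{proof}
$(i)$ The space $B/(B\cap U_K)$ embeds in $\E_K/U_K$. If $d(\Ge)=1$, then $\Ge$ is finite cyclic and has deficiency $0$.

$(ii)$ If $x\cup y=0$ in $H^3(\Ge)$, then in Lemma \ref{lem:cochain} we may take $c$ inflated from $\Ge$. All the local cocycles are then unramified, so $\langle x,y\rangle_K=0$.
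\end{proof}

In \cite[\S3.4]{HMR} the nonvanishing of $H^3(\Ge)$ is obtained under the hypothesis $\beta=0$.

\section{Changing the base field}\label{s:base}

In this section we construct cyclic extensions of degree $p$ whose tower group is known, and we compute their pairing. The groups may be infinite throughout.

\subsection{Primes with central inertia}

\begin{defi}
The pair $(K,S)$ is \emph{ample} if $K$ is totally imaginary, every prime of $S$ ramifies in $K(S)$, and
$$d(\OO_K^\times)>r(\Gamma_S)+2d(\Gamma_S)+|S|.$$
\end{defi}

Here $d(\OO_K^\times)=[K:\Q]/2$.

\begin{prop}\label{prop:key}
Let $(K,S)$ be ample, let $R\subset H^1(K)$ be a finite subspace, and let $f\in R^\vee$. There is a tame prime $v\notin S$ with Frobenius $f$ on $R$ such that
$$[K(S\cup\{v\}):K(S)]\le p.$$
One may also require $v$ to be inert in a given cyclic extension of $K$ of degree prime to $p$.
\end{prop}

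\begin{proof}
Choose $\sigma\in G_K$ such that $f$ is evaluation at $\sigma$. Keeping $\sigma$, enlarge $R$ so that it contains $H^1(\Gamma_S)$. Let $F\subset K(S)$ be cut out by the characters of $\Gamma_S$ that vanish at $\sigma$. Let $s_1,\dots,s_n$ be a basis of the elementary abelian group $Q=\Gal(F/K)$, so that $n\le d(\Gamma_S)$.

\emph{Choice of $v$.} By Proposition \ref{prop:norm}, $\dim U_K>2n$. The kernel of $H^1(K)\to H^1(F)$ has dimension $n$. So there are $x_1,\dots,x_n\in U_K$ that vanish at $\sigma$ and remain independent in $H^1(F)$. Write $x_j=N_{F/K}\varepsilon_j$ with $\varepsilon_j\in U_F$. The map $\Fp[Q]^n\to H^1(F)$ given by the $\varepsilon_j$ is injective on $Q$-invariants, hence injective. On its image $E$ define a linear form $f'$ by
\begin{equation}\label{eq:frob}
\sum_{g\in Q}f'(g^{-1}\varepsilon_j)\,g=s_j-1\qquad(1\le j\le n).
\end{equation}
The image $R_F$ of $R$ in $H^1(F)$ is fixed by $Q$, so $R_F\cap E$ lies in the span of the $x_j$. On this span both $f'$ and evaluation at $\sigma\in G_F$ vanish. The two forms therefore define one form on $R_F+E$.

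By Chebotarev's theorem, this form is the Frobenius of a tame prime $w$ of $F$ lying over a prime $v\notin S$ that splits completely in $F$. Then $v$ has Frobenius $f$ on $R$. Only $p$-extensions of $K$ were used, so the condition of inertness can be added.

\emph{The bound.} The kernel $N$ of $\Gamma_{S\cup\{v\}}\to\Gamma_S$ is normally generated by $\tau=\tau_w$, and $\tau^p=1$. Suppose $|N|>p$. Then $\Gamma_{S\cup\{v\}}$ has a normal subgroup $N'\subset N$ with $|N/N'|=p^2$. The group $N/N'$ is elementary abelian, and $\Gamma_S$ does not fix $\tau$ in it. So $N/N'$ has a basis $\tau,z$ with $z$ fixed and
$$g\tau g^{-1}=\tau z^{\psi(g)}$$
for some nonzero $\psi\in H^1(\Gamma_S)$. Since $\sigma_w$ commutes with $\tau$, we have $\psi(\sigma)=\psi(\sigma_w)=0$. So $\psi$ is a character of $Q$.

Define $\eta:N/N'\to\Fp$ by $\eta(\tau)=0$ and $\eta(z)=1$. It is fixed by $\Gal(K(S)/F)$. It is unramified above $S$, because these primes already have ramification index $p$ in $K(S)$. Thus $\eta\in X_F$, and $\eta$ ramifies only above $v$. Summing over the primes $gw$ and using \eqref{eq:frob}, we get
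$$0=[\varepsilon_j,\eta]_F=\sum_{g\in Q}f'(g^{-1}\varepsilon_j)\,\eta(g\tau g^{-1})=\sum_{g\in Q}f'(g^{-1}\varepsilon_j)\,\psi(g)=\psi(s_j)$$
for all $j$. Hence $\psi=0$, a contradiction.
\end{proof}

\begin{coro}\label{cor:twist}
Let $(K,S)$ be ample, and let $\chi_v\in H^1(K_v)$ be given for $v\in S$. There are a tame prime $v_0\notin S$ and a character $\chi\in H^1(K)$ with these local components, ramified at $v_0$ and unramified outside $S\cup\{v_0\}$, such that restriction and $\chi$ give an isomorphism
$$\Gamma_{S\cup\{v_0\}}\simeq\Gamma_S\times\Fp .$$
\end{coro}

\begin{proof}
Take $v_0$ from Proposition \ref{prop:key}, with Frobenius $-\sum_{v\in S}(\,\cdot\,,\chi_v)_v$ on $V_K^S$. Lemma \ref{lem:cft} gives $\chi$, with $\chi(\tau_{v_0})=1$. The degree bound forces $K(S\cup\{v_0\})=K(S)K_\chi$.
\end{proof}

\begin{coro}\label{cor:stable}
Let $(K,S)$ be ample. There is a cyclic extension $K'/K$ of degree $p$, in which the primes of $S$ are inert, such that restriction is an isomorphism $\Gal(K'(S)/K')\simeq\Gamma_S$. The pair $(K',S)$ is ample. Its decomposition group at $v\in S$ is generated by $\tau_v$ and $\sigma_v^p$.
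\end{coro}

\begin{proof}
Apply Corollary \ref{cor:twist} with $\chi_v=\varphi_v$, and put $K'=K_\chi$. The field $K'(S)$ contains $K(S)K'$. It is Galois over $K$ with ramification indices at most $p$, so it lies in $K(S\cup\{v_0\})=K(S)K'$. The other assertions follow.
\end{proof}

\subsection{The pairing of a cyclic extension}

\begin{prop}\label{prop:transfer}
Let $K$ be totally imaginary. Suppose that $\Gamma_S=G\times\Fp$, and that the inertia group at each $v\in S$ is generated by an element $(z_v,1)$. Let $\chi$ be the second projection and $K'=K_\chi$. Then $\Ge(K')=G$.

Let $x\in H^1(G)\subset H^1(K)$ and $y\in H^2(G)$. Assume that, for each $v\in S$ at which $x$ ramifies, the image of $G_v$ in $G$ has abelian preimage in $\hat G_y$. Then
$$\langle x,y\rangle_{K'}=\sum_{v\in S}(x,\chi)_v\ y(z_v;p).$$
\end{prop}

\begin{proof}
No inertia group meets $G$ nontrivially, so $K(S)\subset K'_\emptyset$. Conversely $K'_\emptyset$ is Galois over $K$ and has the same ramification indices as $K'$. Hence $K'_\emptyset=K(S)$.

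As $K$ is totally imaginary, $H^3(K)=0$ \cite[Chapter VIII]{NSW}. Choose a cochain $c$ on $G_K$ with $\partial c=x\cup y$, and compute $\langle x,y\rangle_{K'}=\sum_{v'}j_{v'}$ by Lemma \ref{lem:cochain} with the restriction of $c$. For $v\notin S$ and $v'\mid v$, the first assertion of that lemma gives $j_{v'}=[K'_{v'}:K_v]\,j_v$. So the places above $v$ contribute $pj_v=0$.

Let $v\in S$, and let $v'$ be the prime above it. The map $G_v\to G$ factors through $D=G_v/I_{v'}\simeq\hat\Z\times\Fp$. Let $\tilde\chi$ be the lift of $\chi$ with values in $\{0,\dots,p-1\}$, and let $\kappa=\frac1p\partial\tilde\chi$. By the K\"unneth formula, $\kappa$ and $\varphi_v\cup\chi$ form a basis of $H^2(D)$. So on $D$ we can write
$$y=t\kappa+t'\varphi_v\cup\chi+\partial b .$$
Restriction to inertia shows that $t=y(z_v;p)$. Both $\kappa$ and $\varphi_v\cup\chi$ vanish identically on $G_{v'}$. Hence $j_{v'}=\inv_{v'}(c_1)$, where $c_1=c+x\cup b$. On $G_v$ we have
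$$\partial c_1=t\,x\cup\kappa+t'x\cup\varphi_v\cup\chi .$$
If $x$ ramifies at $v$, the extension of $D$ defined by $y$ is abelian, and so $t'=0$. Otherwise $x\cup\varphi_v=\partial e$ for a cochain $e$ on $G_v$. We then subtract $t'e\cup\chi$ from $c_1$, which does not change $c_1$ on $G_{v'}$. In both cases we reach $\partial c_1=t\,x\cup\kappa$.

Write $\mu_{p^2}$ additively and lift $t$ to an integer. Kummer theory gives a $\mu_{p^2}$-valued cocycle $\tilde x$ with $p\tilde x=x$, and $\partial(\tilde x\cup\tilde\chi)=-x\cup\kappa$. So $c_2=c_1+t\,\tilde x\cup\tilde\chi$ is a $\mu_{p^2}$-valued cocycle on $G_v$, equal to $c_1$ on $G_{v'}$. Therefore
$$j_{v'}=p\inv_v(c_2)=\inv_v(pc_2)=t\inv_v(x\cup\chi)=(x,\chi)_v\,y(z_v;p).$$
Summing over $v\in S$ gives the formula.
\end{proof}

\subsection{Raising relations to the $p$th power}

\begin{prop}\label{prop:frattini}
Let $\tilde G\to G$ be a surjection of finitely presented pro-$p$ groups whose kernel $Z$ is finite, elementary abelian, central, and contained in $P_2(\tilde G)$. There is a constant $C$ with the following property. Let $K$ be totally imaginary of degree at least $C$, with $\Ge(K)=G$. Suppose that its pairing \eqref{eq:pairing} is
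$$\langle x,y\rangle_K=\sum_ic_i\,x(h_i)\,y(h_i;q),$$
where $c_i\in\Fp$, $h_i\in G$ and $h_i^q=1$. Let $\tilde h_i\in\tilde G$ lift $h_i$. Then some cyclic extension $K'/K$ of degree $p$ has $\Ge(K')=\tilde G$ and
$$\langle x,y\rangle_{K'}=\sum_ic_i\,x(\tilde h_i)\,y(\tilde h_i;pq).$$
\end{prop}

\begin{proof}
Let $z_1,\dots,z_m$ be a basis of $Z$ and let $z_0$ be the identity. The group $\tilde G\times\Fp$ is a central extension of $G$ whose kernel has the basis $(z_j,1)$, $0\le j\le m$. Let $e_0,\dots,e_m\in H^2(G)$ be the coordinates of its class. Then $\tilde G\times\Fp$ is the fibre product of the $\hat G_{e_j}$ over $G$.

Choose $v_0,\dots,v_m$ in turn by Proposition \ref{prop:key}, where $v_j$ has Frobenius $\langle\,\cdot\,,e_j\rangle_K$ on $V_K$. By Lemma \ref{lem:pair}$(i)$ there is a lift $G_K\to\hat G_{e_j}$ that is unramified outside $v_j$ and sends $\tau_{v_j}$ to $1\in\Fp$. In particular $v_j$ ramifies in $K(\{v_j\})$. Each $\Gamma_{\{v_0,\dots,v_j\}}$ arises from $G$ by $j+1$ central extensions by $\Fp$, and there are finitely many such groups. So if $C$ is large, all the pairs met along the way are ample.

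Put $S=\{v_0,\dots,v_m\}$. The lifts combine to a surjection $\Gamma_S\to\tilde G\times\Fp$ over $G$ with $\tau_{v_j}\mapsto(z_j,1)$. It is an isomorphism, since $[K(S):K_\emptyset]\le p^{m+1}$. Proposition \ref{prop:transfer} now gives $K'$. Each $x\in H^1(\tilde G)=H^1(G)$ is unramified over $K$, so
$$\langle x,y\rangle_{K'}=\sum_j\langle x,e_j\rangle_K\,y(z_j;p)=\sum_ic_i\,x(h_i)\sum_je_j(h_i;q)\,y(z_j;p).$$
We have $\tilde h_i^{\,q}=\prod_jz_j^{e_j(h_i;q)}$. In the extension of $\tilde G$ defined by $y$, the commutator with a lift of an element of $Z$ is a character of $\tilde G$, so it kills $Z$. The preimage of $Z$ is therefore abelian, and $z\mapsto y(z;p)$ is additive on $Z$. Hence the inner sum is $y(\tilde h_i^{\,q};p)=y(\tilde h_i;pq)$.
\end{proof}

\section{On the possible types}

We first realize a family of groups together with a family of pairings. We then choose groups in which certain relations $h^{p^n}$ are needed, although they are redundant in the abelianization. These are the elusive relations.

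\subsection{Prescribing the group and the pairing}

\begin{defi}
A \emph{seed of shape $(d,m)$} is an ample pair $(k,S)$, together with a minimal system of generators $g_1,\dots,g_d$ of $\Gamma_S$ such that each $g_i$ with $i>m$ generates the inertia group of some $v_i\in S$.
\end{defi}

By Corollary \ref{cor:stable}, the degree of a seed can be multiplied by any power of $p$ without changing its group or its generators. Once the degree is large, Corollary \ref{cor:twist} with all $\chi_v=0$ gives a seed of shape $(d+1,m)$ with group $\Gamma_S\times\Fp$. We call this \emph{enlarging} the seed.

\begin{theo}\label{theo:real}
Let $(k,S)$ be a seed of shape $(d,m)$. Let $n\ge1$, and let $H$ be a finite $p$-group generated by $a_1,\dots,a_d$, with $P_{n+1}(H)=1$. Let $G\subset\Gamma_S\times H$ be the closed subgroup generated by the $h_i=(g_i,a_i)$. Let $c_{m+1},\dots,c_d\in\Fp$. For every large $N$ there is an extension $K/k$ of degree $p^N$ with $\Ge(K)\simeq G$, whose pairing \eqref{eq:pairing} is
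$$\langle x,y\rangle_K=\sum_{i>m}c_i\,x(h_i)\,y(h_i;p^n).$$
\end{theo}

\begin{proof}
Apply Corollary \ref{cor:stable} $N-n\ge1$ times, and call the new field $k$ again. For $v\in S$ let $z_v$ generate the inertia group in $\Gamma_S$, with $z_{v_i}=g_i$. The decomposition group at $v$ is now generated by $z_v$ and the $p$th power of an element commuting with $z_v$. This has two consequences. First, its preimage in any central extension of $\Gamma_S$ by $\Fp$ is abelian. Second, there is a ramified $\xi_v\in H^1(k_v)$, taking the value $1$ on the inertia elements above $z_v$, such that $x|_{G_v}=x(z_v)\xi_v$ for all $x\in H^1(\Gamma_S)$.

Since $(\xi_v,\varphi_v)_v\ne0$, we can choose $\chi_v\in\xi_v+\Fp\varphi_v$ so that $(\xi_v,\chi_v)_v$ equals $c_i$ for $v=v_i$, and $0$ for the other $v\in S$. Take $v_0$ and $\chi$ from Corollary \ref{cor:twist}. Proposition \ref{prop:transfer} applies to $S\cup\{v_0\}$, with $z_{v_0}$ the identity. So $k_\chi$ has tower group $\Gamma_S$ and pairing
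$$\sum_{i>m}c_i\,x(g_i)\,y(g_i;p).$$

Let $G_j$ be the image of $G$ in $\Gamma_S\times H/P_{j+1}(H)$. Then $G_n=G$. Also $G_1\simeq\Gamma_S$, because $g_i\mapsto a_i$ defines a homomorphism $\Gamma_S\to H/P_2(H)$. The kernel of $G_{j+1}\to G_j$ is finite, elementary abelian and central. It lies in $P_2(G_{j+1})$, since both groups have generator rank $d$. For large $N$, we conclude by applying Proposition \ref{prop:frattini} $n-1$ times.
\end{proof}

\subsection{The groups}

\begin{lemm}\label{lem:groups}
Let $0\le\beta\le d$ with $(d,\beta)\ne(1,1)$. There are $n\ge1$ and a finite $p$-group $H$, generated by $a_1,\dots,a_d$ and with $P_{n+1}(H)=1$, such that:
\begin{enumerate}
\item[$(a)$] the $d$ linear forms $y\mapsto y(a_i;p^n)$ on $H^2(H)$ are independent;
\item[$(b)$] for $i>\beta$ there is $\theta_i:H\to\Q/\Z$ with $\theta_i(a_j)=\delta_{ij}/p^n$ for all $j$;
\item[$(c)$] for $i\le\beta$, $a_i$ is conjugate to $a_i^{u_i}$ for some $u_i\not\equiv1\pmod{p^{n-1}}$.
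\end{enumerate}
\end{lemm}

\begin{proof}
We may assume $d\geq1$. Let $E_{ij}$ be the matrix units of $M_d(\Z_p)$.
\begin{itemize}
\item[$-$] If $\beta<d$, put $A_i=E_{id}$ for $i\le\beta$, and $A_i=E_{ii}$ for $i>\beta$.
\item[$-$] If $\beta=d\ge2$, put $A_i=E_{i,i+1}$, with indices modulo $d$.
\end{itemize}
Let $\Lambda$ be the closed group generated by the $a_i=1+p^2A_i$. Put $H=\Lambda/P_{n+1}(\Lambda)$, with $n$ large.

We have $P_j(\Lambda)\subset1+p^{j+1}M_d(\Z_p)$ and $a_i^{p^n}\equiv1+p^{n+2}A_i\pmod{p^{n+3}}$. So the $a_i^{p^n}$ are independent in $P_{n+1}(\Lambda)/P_{n+2}(\Lambda)$. Pushing out the central extension $\Lambda/P_{n+2}(\Lambda)\to H$ along linear forms on its kernel gives $(a)$.

If $\beta<d$, then $\Lambda$ is upper triangular and its diagonal entries give $(b)$. Moreover $a_d^{-1}a_ia_d=a_i^{1+p^2}$ for $i\le\beta$, which gives $(c)$.

If $\beta=d$, then $(b)$ is empty. The $A_i$ generate the Lie algebra $\mathfrak{sl}_d(\Q_p)$, so $\Lambda$ is open in $\mathrm{SL}_d(\Z_p)$. It therefore contains a diagonal matrix with distinct entries. This matrix conjugates $a_i$ to $a_i^{u_i}$ with $u_i\in\Z_p\smallsetminus\{1\}$, and $(c)$ holds for large $n$.
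\end{proof}

\begin{prop}\label{prop:types}
Suppose there is a seed of shape $(d,0)$ with group $\Gamma_S$. Let $0\le\beta\le d$ with $(d,\beta)\neq(1,1)$. Then the conclusion of Theorem \ref{thB}$(ii)$ holds with $G$ an extension of $\Gamma_S$ by a finite group.
\end{prop}

\begin{proof}
Take $H$ from Lemma \ref{lem:groups}. Given $0\le\gamma\le\beta$, apply Theorem \ref{theo:real} with $c_i=0$ for $i\le\gamma$ and $c_i=1$ for $i>\gamma$. The group $G$ does not depend on $\gamma$, and we use the same $N$ for all $\gamma$. The $h_i$ form a minimal system of generators of $G$.

The forms $y\mapsto y(h_i;p^n)$ are independent by $(a)$. So the left kernel of the pairing is $\{x: x(h_i)=0\text{ for }i>\gamma\}$, which has dimension $\gamma$.

By Lemma \ref{lem:pair}$(iii)$, a character $x\in H^1(G)$ lies in $B$ if and only if
$$\sum_{i>\gamma}x(h_i)\,p^{n-1}\theta(h_i)=0\qquad\text{for all }\theta:G\to\Q/\Z.$$
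Let $i\le\beta$. Since $G$ maps onto $H$, the element $h_i^p=(1,a_i^p)$ is conjugate in $G$ to its $u_i$th power. So $p^{n-1}\theta(h_i)=0$ by $(c)$. Using $(b)$, we find $B=\{x:x(h_i)=0\text{ for }i>\beta\}$, which has dimension $\beta$.
\end{proof}

\subsection{Proof of Theorem B}

\subsubsection{Finite towers}
The conditions in $(i)$ are necessary by Theorem \ref{thA} and Corollary \ref{cor:first}.

Let $k$ be the top of the tower of $\Q(\zeta_p)$ if $p$ is odd, and let $k=\Q(\sqrt{-1})$ if $p=2$. Then $(k,\emptyset)$ is a seed of shape $(0,0)$. Enlarging it gives a seed of shape $(d,0)$ with group $\Fp^d$, for every $d$. Proposition \ref{prop:types} now proves $(ii)$.

For $(i)$ only the type $(1,1,1)$ remains. It is given by Theorem \ref{theo:real} with $d=n=1$, $H=1$ and $c_1=0$.

\subsubsection{Infinite towers}
We use a classical descent argument.

\begin{lemm}\label{lem:descent}
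Let $k/k^+$ be Galois with group $\Delta$ of order prime to $p$. Let $S$ be the set of all primes of $k$ above a finite set $S^+$ of tame primes of $k^+$. If $\Delta$ acts trivially on the characters of order $p$ of $\Gamma_S$, then $k(S)=k\cdot k^+(S^+)$.
\end{lemm}

\begin{proof}
By the Schur--Zassenhaus theorem, $\Gal(k(S)/k^+)=\Gamma_S\rtimes\Delta$. The group $\Delta$ acts trivially on the Frattini quotient of $\Gamma_S$, hence on $\Gamma_S$. So $k(S)=kL^+$ for a pro-$p$ extension $L^+/k^+$. Base change to $k$ does not alter the ramification indices of a pro-$p$ extension of $k^+$. Hence $L^+=k^+(S^+)$.
\end{proof}

Part $(iii)$ follows from Proposition \ref{prop:types} by enlarging the seed below.

\begin{prop}
If $p$ is regular, there is a seed of some shape $(s,0)$ whose group is infinite.
\end{prop}

\begin{proof}
Let $n$ be large, and put
$$\begin{array}{lll}
k^+=\Q(\zeta_p+\zeta_p^{-1},\,p^{1/p^n}),&k=k^+(\zeta_p)&\text{if $p$ is odd},\\[2pt]
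k^+=\Q(\zeta_{2^n}),&k=k^+(\zeta_7+\zeta_7^{-1})&\text{if $p=2$}.
\end{array}$$
The field $k$ is reached by cyclic steps of degree $p$, unramified outside $p$, from $\Q(\zeta_p)$ or from $\Q(\sqrt{-1},\zeta_7+\zeta_7^{-1})$. The starting field has class number prime to $p$ and a single prime above $p$. Both properties persist at each step by Iwasawa's criterion \cite[Theorem 10.4]{Wbook}. So $p$ does not divide the class number of $k$, and $V_k=\E_k$.

Put $u=d(\OO_k^\times)$, $u^+=d(\OO_{k^+}^\times)$ and $s=\lceil2\sqrt u\,\rceil$. Dirichlet's theorem gives $u^+\le2u/3$. The group $\Delta=\Gal(k/k^+)$ has order $2$ or $3$, and $\Fp[\Delta]=\Fp\oplus M$, where $M$ is the only nontrivial simple module. Let $\Delta$ act on $V_k$ as it does on numbers. The invariants have dimension $u^+$, so $M$ occurs at least $u/6\geq s$ times in $V_k^\vee$. Let $f_1,\dots,f_s$ generate independent copies of $M$ in $V_k^\vee$.

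Choose tame primes $v_i$ of $k$ with Frobenius $f_i$ on $V_k$, lying over distinct primes of $k^+$ that split in $k$. Let $S$ be the union of their $\Delta$-orbits. Let $A$ be the sum over $v\in S$ of the groups of local characters modulo unramified ones. Then $A\simeq\Fp[\Delta]^s$. The local symbols, seen as pairings between numbers and characters, give a $\Delta$-map $A\to V_k^\vee$ that sends the $i$th generator to $f_i$. Its kernel is $A^\Delta$.

By Lemma \ref{lem:cft}, $H^1(\Gamma_S)\simeq A^\Delta$. So $H^1(\Gamma_S)$ has a basis of $s$ characters fixed by $\Delta$, the $i$th being ramified exactly at the orbit of $v_i$. In particular the $\tau_{v_i}$ form a minimal system of generators of $\Gamma_S$.

Lemma \ref{lem:descent} allows us to apply \eqref{eq:shaf} over $k^+$, which gives $r(\Gamma_S)\le u^++2s$. For large $u$ it follows that
$$r(\Gamma_S)+2d(\Gamma_S)+|S|\le\tfrac23u+7s<u\le s^2/4 .$$
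So $(k,S)$ is ample, and $\Gamma_S$ is infinite by the Golod--Shafarevich theorem.
\end{proof}

\section{The case of an arbitrary prime}

We now drop the hypothesis on $p$. The starting field may then have unramified characters, and Theorem \ref{theo:real} with $n=1$ puts all of them in the left kernel. We show how to remove any chosen number of them from it.

\subsection{Steady fields}
Fix a prime $\ell\ne p$, and write $k_n$ for the layers of the cyclotomic $\Z_\ell$-extension of $k$. Call a prime of $k$ \emph{undecomposed} if it is inert in $k_1$, and hence in all $k_n$. Call $k$ \emph{steady} if it is totally imaginary and $d(\Ge(k_n))$ does not depend on $n\ge0$.

\begin{lemm}\label{lem:steady}
Let $k$ be steady and let the primes of $S$ be undecomposed. Then $k_n(S)=k_n\cdot k(S)$ for all $n$, and every finite extension $K/k$ in $k(S)$ is steady.
\end{lemm}

\begin{proof}
The group $\Delta=\Gal(k_n/k)$ fixes the unramified characters of $k_n$, since they come from $k$. It also fixes the valuation at each $v\in S$. As $|\Delta|$ is prime to $p$, it acts trivially on $H^1(\Gal(k_n(S)/k_n))$, and Lemma \ref{lem:descent} applies.

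The tower of $Kk_n$ lies in $k_n(S)$, and $\Gal(k_n(S)/K)=\Gal(k(S)/K)\times\Delta$. So Lemma \ref{lem:descent} also applies to $Kk_n/K$ with the empty set, and $\Ge(Kk_n)\simeq\Ge(K)$.
\end{proof}

\begin{lemm}\label{lem:bbb}
There is $c$ such that, for every $\beta\ge c$, some steady field with infinite tower has type $(\beta,\beta,\beta)$.
\end{lemm}

\begin{proof}
By genus theory and the Golod--Shafarevich theorem, some cyclotomic field containing $\zeta_{4p}$ has an infinite $p$-class field tower. Washington \cite{Wa} proved that the $p$-part of the class number is bounded in the cyclotomic $\Z_\ell$-extension of any abelian field. So all high layers are steady. They have the same tower group by Lemma \ref{lem:steady}. Hence for a high enough layer $k$, the pair $(k,\emptyset)$ is a seed of shape $(c,c)$, where $c=d(\Ge(k))$.

Enlarge it to shape $(\beta,c)$, and apply Theorem \ref{theo:real} with $H=1$, $n=1$ and all $c_i=0$. The pairing of the resulting field is zero, so its type is $(\beta,\beta,\beta)$. Every prime introduced along the way comes from Proposition \ref{prop:key}, and so can be taken undecomposed. Primes above it in later $p$-extensions are again undecomposed. By Lemma \ref{lem:steady} all the fields obtained are steady.
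\end{proof}

\subsection{Proof of Theorem C}
Let $k$ be given by Lemma \ref{lem:bbb}, and put $W=H^1(\Ge(k))$. Then $W\subset\E_k$ and $\dim W=\beta$. Put $e=\beta-\gamma$, and choose $f_1,\dots,f_e\in V_k^\vee$ with independent restrictions to $W$.

\smallskip
\emph{Auxiliary primes.} The primes chosen in this step are tame, undecomposed and distinct; they exist by Chebotarev's theorem. For each $i$, choose primes $v_i,v_i'$ of $k$ with Frobenius $f_i$ on $V_k$. By Lemma \ref{lem:cft} there is a cyclic extension $F_i/k$ of degree $p$ ramified exactly at $v_i$ and $v_i'$. Let $w_i$ be its prime above $v_i$. Choose a prime $w_i''$ of $F_i$ with the same Frobenius as $w_i$ on $V_{F_i}$, lying over a prime $v_i''$ that splits in $F_i$. Then $v_i''$ also has Frobenius $f_i$ on $V_k$. Let $S$ be the set of these $3e$ primes of $k$. By Lemma \ref{lem:cft} each of them ramifies in $k(S)$.

The same lemma gives a cyclic extension of $F_i$ of degree $p$ ramified exactly at $w_i$ and $w_i''$. Let $T_i$ be the Galois group of its normal closure over $k$. This normal closure is elementary abelian over $F_i$. So its ramification index over $k$ is $p^2$ at $v_i$, it is $p$ at $v_i'$ and $v_i''$, and it is $1$ elsewhere.

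Let $N_i\ne1$ be the normal closure of $\tau_{v_i}^p$ in $T_i$, and let $N_i'\subset N_i$ have index $p$ and be normal in $T_i$. Then $T_i/N_i$ is a quotient of $\Gamma_S$. Its central extension $T_i/N_i'$ defines a class $y_i\in H^2(\Gamma_S)$ such that, for $v\in S$,
\begin{equation}\label{eq:yi}
y_i(\tau_v;p)\ne0\iff v=v_i .
\end{equation}

Now replace $k$ by a high layer $k_n$. By Lemma \ref{lem:steady}, this changes neither $W$, nor $\Gamma_S$, nor the inertia groups. It multiplies the Frobenius forms on $W$ by a power of $\ell$. The pair $(k,S)$ becomes ample.

\smallskip
\emph{The field.} Write $H^1(\Gamma_S)=W\oplus Y$. For $v\in S$ choose $\chi_v\in H^1(k_v)$ with $\chi_v(\tau_v)=1$, in such a way that the bilinear form
$$\omega(x,x')=\sum_{v\in S}(x,\chi_v)_v\,x'(\tau_v)$$
is nondegenerate on $Y$. To see that this is possible, note that adding $t\varphi_v$ to $\chi_v$ subtracts $t\,x(\tau_v)x'(\tau_v)$ from $\omega$. The forms $x\mapsto x(\tau_v)$ span $Y^\vee$. So in a suitable basis we may add any diagonal matrix to the matrix of $\omega$. Choosing the diagonal entries in turn makes all leading principal minors nonzero.

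Take $v_0$ and $\chi$ from Corollary \ref{cor:twist}, and put $K=k_\chi$. Proposition \ref{prop:transfer} applies to $S\cup\{v_0\}$, with $z_v=\tau_v$ for $v\in S$ and $z_{v_0}$ the identity. Thus $\Ge(K)=\Gamma_S$, which is infinite.

\smallskip
\emph{Its invariants.} Let $x,x'\in Y$. In the extension defined by $y_{x'}$, every abelian subgroup has abelian preimage. So Proposition \ref{prop:transfer} gives $\langle x,y_{x'}\rangle_K=\omega(x,x')$. By Lemma \ref{lem:pair}$(iii)$, the space $B$ of $K$ meets $Y$ trivially. It contains $W$, whose elements are units. Hence $B=W$, of dimension $\beta$.

By Theorem \ref{thA} the left kernel of the pairing lies in $W$. For $x\in W$, Proposition \ref{prop:transfer} gives
$$\langle x,y\rangle_K=\sum_{v\in S}x(\sigma_v)\,y(\tau_v;p).$$
If $f_i(x)=0$ for all $i$, this vanishes for every $y$. If $f_i(x)\ne0$, it is nonzero for $y=y_i$, by \eqref{eq:yi}. So the left kernel has dimension $\beta-e=\gamma$. \qed

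\end{document}
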